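\documentclass[aps,preprint,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Gamma-ray refraction, forward proton scattering and the post-Newtonian parameter $\gamma$ at short distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Yukawa correction, of strength $\alpha$ and range $\lambda$, to the post-Newtonian parameter $\gamma$. Its best direct limits come from the fine structure of hydrogen, $\alpha\lesssim10^{33}$, and from an estimate based on neutron interferometry in an electric field, $\alpha\lambda^{2}<2.6\times10^{19}\,\mathrm{m}^{2}$. We show that the coupling probed by the neutron also gives matter a refractive index for light that does not depend on the photon energy. Published measurements of the refraction of MeV photons in lead and beryllium then imply $|\alpha|\lambda^{2}<4.1\times10^{12}\,\mathrm{m}^{2}$ at 95\% confidence level.

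We also consider elastic proton scattering at 13 TeV, in which the same coupling rescales the Coulomb amplitude. Two independent measurements of the total cross section give $|\alpha|<2.6\times10^{27}$ for $\lambda\geq10^{-13}\,\mathrm{m}$. Together, these results lower the published limits by a factor of at least $6\times10^{5}$ at all ranges between $10^{-13}\,\mathrm{m}$ and $10^{-4}\,\mathrm{m}$.
\end{abstract}

\maketitle

\section{Introduction}

Theories with large extra dimensions \cite{ADD}, curvature-squared terms \cite{stelle} or new light fields predict that gravity changes at short distances. The change is usually described by a Yukawa term added to the Newtonian potential, and many experiments restrict its strength \cite{review}.

In a metric theory, however, a static mass produces two potentials. The second one describes the curvature of space, and its strength is measured by the post-Newtonian parameter $\gamma$ \cite{ppn}. Slow test bodies hardly feel this potential. Its short-range behavior is therefore much less well known than that of the Newtonian one.

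We know of three direct tests in the microscopic domain. The MTV-G experiment studied the spin precession of electrons scattered by nuclei \cite{mtvg}. Lemos, Luna, Maciel and Dahia used the $2P_{1/2}-2P_{3/2}$ splitting of hydrogen and obtained $\alpha<2.1\times10^{33}$ at $\lambda=10^{-10}\,\mathrm{m}$, four orders of magnitude below the MTV-G limit \cite{lemos}. Finally, Rocha and Dahia \cite{RD} considered a neutron crossing a charged capacitor, in a variant of the Aharonov-Casher experiment \cite{cimmino}. The stress of the electric field gravitates with a strength that depends on $\gamma$, which led them to the estimate
\begin{equation}
\alpha\lambda^{2}<2.6\times10^{19}\,\mathrm{m}^{2}. \label{old}
\end{equation}
This was the strongest limit between $1.4\times10^{-7}\,\mathrm{m}$ and $10^{-4}\,\mathrm{m}$.

The capacitor is a very weak source, with an energy density of $4\times10^{3}\,\mathrm{J/m^{3}}$. That of lead is $10^{21}\,\mathrm{J/m^{3}}$. This suggests exchanging the roles in the experiment, so that matter is the source and the electromagnetic field is the probe. In section II we show that both arrangements measure the same quantity.

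The exchange is useful for photons of high energy, because ordinary refraction decreases as the inverse square of the energy and the gravitational effect does not. In section III we obtain a limit from the prism measurements of G\"{u}nther \textit{et al.} \cite{gunther}. In section IV we treat shorter ranges with the proton scattering data of the TOTEM Collaboration \cite{totemC,totemLI}. Section V compares the results with earlier limits.

The methods have precedents. It is well known that a static gravitational field acts on light as a medium \cite{plebanski}. The fact that a Yukawa force adds a term proportional to $\alpha\lambda^{2}$ to a forward amplitude underlies the neutron limits on the Newtonian potential \cite{leeb,watson,nesv}. High-energy gravitational scattering is known to resemble Coulomb scattering with a coupling $Gs$ \cite{thooft}, and it has been studied as a collider signal of extra dimensions \cite{GRW}. Our contribution is to connect these effects with the observable of Ref.~\cite{RD} and to extract the limits on $\gamma$. All experimental numbers are taken from the literature.

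\section{Internal potentials of an extended source}

We write the static weak-field metric as
\begin{equation}
ds^{2}=-\left(1+\frac{2\Phi}{c^{2}}\right)c^{2}dt^{2}+\left(1-\frac{2\Psi}{c^{2}}\right)d\vec{x}^{\,2}.
\end{equation}
The potentials of a point mass $M$ are
\begin{equation}
\Phi=-\frac{GM}{r}\left(1+\alpha_{N}e^{-r/\lambda}\right),\qquad
\Psi=-\frac{GM}{r}\left(1+\alpha_{\gamma}e^{-r/\lambda}\right). \label{yukawa}
\end{equation}
The constants $\alpha_{N}$ and $\alpha_{\gamma}$ are independent and may have either sign. For $\alpha_{N}=0$ we recover the form $\gamma(r)=1+\alpha e^{-r/\lambda}$ of Ref.~\cite{RD}, with $\alpha=\alpha_{\gamma}$. It is convenient to define
\begin{equation}
\alpha_{+}=\alpha_{N}+\alpha_{\gamma},\qquad \kappa=\alpha_{+}\lambda^{2}.
\end{equation}

As is usual for Yukawa limits, we assume that all matter couples to this metric and that the fields of different sources add linearly. In sections II\,B and IV we also assume that the linear theory is Lorentz invariant. The long-range parts of (\ref{yukawa}) are negligible in the experiments below, so from now on $\Phi$ and $\Psi$ denote the Yukawa parts alone.

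Consider a particle with energy $E$, free momentum $p$ and speed $v=pc^{2}/E$. To first order, the condition $g^{\mu\nu}p_{\mu}p_{\nu}=-m^{2}c^{2}$ changes its momentum by
\begin{equation}
\Delta p=-\frac{1}{p}\left(\frac{E^{2}}{c^{4}}\Phi+\frac{p^{2}}{c^{2}}\Psi\right). \label{dp}
\end{equation}
A potential energy $V$ would give $\Delta p=-V/v$. Hence the particle accumulates the same phase as in the potential
\begin{equation}
V=\frac{E}{c^{2}}\left(\Phi+\frac{v^{2}}{c^{2}}\Psi\right). \label{V}
\end{equation}
Slow neutrons feel $\Phi$, while photons and ultrarelativistic protons feel $\Phi+\Psi$.

\subsection{Baryonic source}

For a photon, Eq.~(\ref{dp}) defines a refractive index $1+\Delta n$, with $\Delta n=\Delta p/p=-(\Phi+\Psi)/c^{2}$. A body of mass density $\rho$ therefore gives
\begin{equation}
\Delta n(\vec{x})=\frac{G\alpha_{+}}{c^{2}}\int\rho(\vec{x}^{\,\prime})\,\frac{e^{-|\vec{x}-\vec{x}^{\,\prime}|/\lambda}}{|\vec{x}-\vec{x}^{\,\prime}|}\,d^{3}x^{\prime}. \label{dn}
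\end{equation}
The volume integral of the kernel is $4\pi\lambda^{2}$. Inside a homogeneous body, and away from its surface, we find
\begin{equation}
\Delta n=\frac{4\pi G\rho}{c^{2}}\,\kappa. \label{bulk}
\end{equation}
Coherent forward propagation depends only on the spatial average of (\ref{dn}). Thus Eq.~(\ref{bulk}) holds also when $\lambda$ is smaller than the interatomic distance, and no nuclear model enters it. Stresses in the body can be ignored, since their average is the macroscopic stress, and even $1\,\mathrm{GPa}$ is less than $10^{-11}\rho c^{2}$.

\subsection{Non-baryonic source}

Let $h_{\mu\nu}$ be the metric perturbation produced by a conserved source $T_{\mu\nu}$ with trace $T$. In momentum space, Lorentz invariance allows the structures $T_{\mu\nu}$, $\eta_{\mu\nu}T$ and $q_{\mu}q_{\nu}T$, with coefficients that depend on $q^{2}$. Terms in which $q^{\mu}$ is contracted with $T_{\mu\nu}$ vanish by conservation, and the third structure is pure gauge. The two remaining coefficients are fixed for all spacelike $q$ by (\ref{yukawa}). For a static source, with $r=|\vec{x}-\vec{x}^{\,\prime}|$, the result is
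\begin{equation}
h_{\mu\nu}=\frac{2G}{c^{4}}\int\left(\alpha_{+}T_{\mu\nu}-\alpha_{\gamma}\eta_{\mu\nu}T\right)\frac{e^{-r/\lambda}}{r}\,d^{3}x^{\prime}. \label{h}
\end{equation}
Indeed, $T_{00}=-T=\rho c^{2}$ reproduces both potentials. The time component of (\ref{h}) reads
\begin{equation}
\Phi=-\frac{G}{c^{2}}\int\left(\alpha_{N}T_{00}+\alpha_{\gamma}T_{kk}\right)\frac{e^{-r/\lambda}}{r}\,d^{3}x^{\prime}.
\end{equation}
Pressure thus gravitates with the coefficient $\alpha_{\gamma}$. This is the short-range form of the relation $\beta_{4}=\gamma$ used in Ref.~\cite{RD}.

An electric field $\mathcal{E}$ has $T_{00}=T_{kk}=u=\epsilon_{0}\mathcal{E}^{2}/2$. Inside a capacitor whose gap is much larger than $\lambda$, the potential is $\Phi=-4\pi G\kappa u/c^{2}$. A neutron of wavelength $\lambda_{n}$ that travels a distance $L$ in it acquires the phase
\begin{equation}
-\frac{m_{n}\Phi L}{\hbar v}=\frac{4\pi^{2}Gm_{n}^{2}\epsilon_{0}\mathcal{E}^{2}\lambda_{n}L}{h^{2}c^{2}}\,\kappa. \label{AC}
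\end{equation}
Equations (\ref{bulk}) and (\ref{AC}) contain the same constant $\kappa$. Any limit on the refractive index (\ref{bulk}) is therefore a limit on the neutron phase as well.

A fair comparison requires one remark. The figure (\ref{old}) refers to $\lambda_{n}=10^{-10}\,\mathrm{m}$ and $L=1\,\mathrm{cm}$, and to a normalization in which the factor $4\pi^{2}$ of (\ref{AC}) is absent. Let us keep that factor and take the experimental values quoted in Ref.~\cite{RD}: $\mathcal{E}=30\,\mathrm{kV/mm}$, $\lambda_{n}=1.477\times10^{-10}\,\mathrm{m}$, $L=2.53\,\mathrm{cm}$ and a resolution of $10^{-3}\,\mathrm{rad}$. The estimate then improves to
\begin{equation}
|\kappa|<1.8\times10^{17}\,\mathrm{m}^{2}. \label{old2}
\end{equation}
We shall compare our results with both (\ref{old}) and (\ref{old2}).

\section{Constraints from gamma-ray refraction}

Consider a photon of wave number $k$ that crosses a prism along the $z$-axis at transverse position $\vec{b}$. Let $\Sigma(\vec{b})=\int\rho\,dz$ be the column density. The integral of $e^{-r/\lambda}/r$ along a straight line at distance $b$ from the source is $2K_{0}(b/\lambda)$, where $K_{0}$ is the modified Bessel function. Hence (\ref{dn}) gives the phase
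\begin{equation}
\varphi_{G}(\vec{b})=\frac{4\pi Gk\kappa}{c^{2}}\int\frac{K_{0}(|\vec{b}-\vec{b}^{\,\prime}|/\lambda)}{2\pi\lambda^{2}}\,\Sigma(\vec{b}^{\,\prime})\,d^{2}b^{\prime}. \label{phase}
\end{equation}
The deflection angle is $k^{-1}\nabla\varphi_{G}$. It is measured outside the prism, where the Yukawa field vanishes, so it does not depend on the choice of coordinates.

For a triangular prism with its apex at $x=0$ and its base at $x=H$, we have $\Sigma=\Sigma_{1}x$ for $0<x<H$ and $\Sigma=0$ elsewhere. We take the ends of the prism in the $y$-direction to be many $\lambda$ away from the ray. Integration over $y$ then reduces the kernel in (\ref{phase}) to $e^{-|x-x^{\prime}|/\lambda}/2\lambda$. The derivative $d\Sigma/dx$ equals $\Sigma_{1}$ on $(0,H)$, with an additional term $-\Sigma_{1}H\delta(x-H)$ at the base. The convolution is elementary:
\begin{equation}
\theta_{G}=\frac{4\pi G\kappa\Sigma_{1}}{c^{2}}\left[1-\frac{1}{2}e^{-x/\lambda}-\frac{1}{2}\left(1+\frac{H}{\lambda}\right)e^{-(H-x)/\lambda}\right]. \label{theta}
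\end{equation}

Ordinary refraction deflects the same ray by $2\pi A\Sigma_{1}/(k^{2}M)$, where $M$ is the atomic mass and $A$ is the real part of the forward scattering amplitude of an atom. The two deflections add, because both indices differ from unity by less than $10^{-7}$. Away from the edges, the bracket in (\ref{theta}) equals one. The experiment therefore measures $A+A_{G}$, with
\begin{equation}
A_{G}=\frac{2GMk^{2}}{c^{2}}\,\kappa
=0.02248\,r_{e}\left(\frac{M}{\mathrm{u}}\right)\left(\frac{E}{\mathrm{MeV}}\right)^{2}\left(\frac{\kappa}{10^{12}\,\mathrm{m}^{2}}\right). \label{AG}
\end{equation}
Here $r_{e}$ is the classical electron radius and u is the atomic mass unit. The ordinary amplitude stays close to $-Zr_{e}$ at these energies, whereas $A_{G}$ grows as $E^{2}$.

G\"{u}nther \textit{et al.} \cite{gunther} measured such deflections in vacuum with the GAMS6 spectrometer, using a beam $3\,\mathrm{mm}$ wide. They compared oppositely oriented prisms, so the Yukawa fields of the fixed crystals and collimators cancel in the result. They also calculated $A$, including the Rayleigh, Delbr\"{u}ck, nuclear Thomson and nuclear resonance contributions. The total correction to $-Zr_{e}$ is at most $1.5\%$, and its uncertainty is negligible here. Their Table II gives six pairs of measured and calculated amplitudes. We use all of them in Table \ref{data}.

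\begin{table}[h]
\caption{Forward amplitudes from Table II of Ref.~\cite{gunther}, in units of $r_{e}$. The coefficient $C$ is $A_{G}/r_{e}$ for $\kappa=10^{12}\,\mathrm{m}^{2}$, with $M=9.012\,\mathrm{u}$ for Be and $207.2\,\mathrm{u}$ for Pb. The last column is $(A_{\rm exp}-A_{\rm th})/C$.}
\label{data}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $E$ (keV) & $A_{\rm th}$ & $A_{\rm exp}$ & $C$ & $\kappa_{i}\pm\sigma_{i}$ ($10^{12}\,\mathrm{m}^{2}$)\\
\hline
Be & 517 & $-4.0$ & $-3.9\pm0.2$ & 0.0541 & $+1.85\pm3.69$\\
Be & 1164 & $-4.0$ & $-4.3\pm0.7$ & 0.274 & $-1.09\pm2.55$\\
Be & 1951 & $-4.0$ & $-7.3\pm1.0$ & 0.771 & $-4.28\pm1.30$\\
Pb & 517 & $-81.1$ & $-82.3\pm2.2$ & 1.245 & $-0.96\pm1.77$\\
Pb & 1164 & $-81.0$ & $-89.4\pm5.7$ & 6.31 & $-1.33\pm0.90$\\
Pb & 1951 & $-80.8$ & $-106\pm16$ & 17.73 & $-1.42\pm0.90$
\end{tabular}
\end{ruledtabular}
\end{table}

In units of $10^{12}\,\mathrm{m}^{2}$, the mean with weights $\sigma_{i}^{-2}$ is $\bar{\kappa}=-1.74$. The correlations between the errors are not published. However, every covariance is bounded by $\sigma_{i}\sigma_{j}$, so the standard deviation of $\bar{\kappa}$ satisfies
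\begin{equation}
\sigma\leq\frac{\sum_{i}\sigma_{i}^{-1}}{\sum_{i}\sigma_{i}^{-2}}=\frac{4.21}{3.59}=1.17. \label{sigma}
\end{equation}
For Gaussian errors with any correlations, the interval $-4.1<\kappa<0.6$ thus has a confidence level of at least 95\%. We quote the symmetric limit
\begin{equation}
|\alpha_{+}|\lambda^{2}<4.1\times10^{12}\,\mathrm{m}^{2}. \label{bound1}
\end{equation}

If the errors were independent, we would have $\sigma=0.53$, and $\bar{\kappa}$ would lie $3.3\sigma$ below zero. We do not regard this as a signal. The largest pull comes from beryllium at 1951 keV, a point that the experimenters describe as unexplained and susceptible to drifts. Moreover, silicon data taken with the same instrument agree with ordinary refraction \cite{silicon}. Two checks show that (\ref{bound1}) does not depend on how this pull is treated.

First, without that point we find $\bar{\kappa}=-1.24$ and $\sigma\leq1.15$. The interval becomes $-3.5<\kappa<1.1$.

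Second, we can allow an unknown instrumental offset in the index, common to both materials. It can be separated from (\ref{bulk}) because the densities differ by a factor $6.14$. The means for the two materials are $\bar{\kappa}_{\rm Pb}=-1.33$ and $\bar{\kappa}_{\rm Be}=-3.14$, and the analogue of (\ref{sigma}) bounds their errors by $1.00$ and $1.75$. The offset cancels in the combination
\begin{equation}
\frac{6.14\,\bar{\kappa}_{\rm Pb}-\bar{\kappa}_{\rm Be}}{5.14}=-0.98,
\end{equation}
whose standard deviation is at most $1.54$. This gives $-4.0<\kappa<2.1$. The pull is now only $1.3\sigma$, even for independent errors.

It remains to specify the admissible ranges. Take any $H\leq2\,\mathrm{cm}$ and a ray more than $5\lambda$ from the apex. The bracket in (\ref{theta}) is within $1\%$ of unity if the distance to the base exceeds $0.12\,\mathrm{mm}$ for $\lambda\leq10^{-5}\,\mathrm{m}$, or $1\,\mathrm{mm}$ for $\lambda\leq10^{-4}\,\mathrm{m}$. In the first case, these conditions hold for about $95\%$ or more of the beam, wherever it meets the prism face. In the second case we assume that the beam has this clearance, which Ref.~\cite{gunther} does not state. Without it, at least half of the beam width would still receive the full deflection, but the coefficient in (\ref{bound1}) could change in this last decade.

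At short range, linearity requires a small phase $2kGM\alpha_{+}K_{0}(b/\lambda)/c^{2}$ for a single nucleus. At the limit (\ref{bound1}), this phase is of order $10^{-3}$ or less for $\lambda\geq10^{-11}\,\mathrm{m}$. We therefore use (\ref{bound1}) between $10^{-11}\,\mathrm{m}$ and $10^{-4}\,\mathrm{m}$.

\section{Constraints from proton scattering}

The limit (\ref{bound1}) on $\alpha_{+}$ weakens as $\lambda^{-2}$. At short range it is better to exploit the factor $E$ in (\ref{V}). In this section we set $\hbar=c=1$.

Consider a collision of two protons in the rest frame of one of them. At $\sqrt{s}=13\,\mathrm{TeV}$ we may put $v=1$ and $m_{p}E=s/2$. Adding (\ref{V}) to the Coulomb repulsion, we obtain
\begin{equation}
V(r)=\frac{\alpha_{\rm em}}{r}\left(1-\xi e^{-r/\lambda}\right),\qquad
\xi=\frac{Gs}{2\alpha_{\rm em}}\,\alpha_{+}=7.77\times10^{-29}\,\alpha_{+}. \label{xi}
\end{equation}
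At momentum transfer $t$, the Coulomb amplitude is thus multiplied by $1-\xi|t|/(|t|+\lambda^{-2})$. The data have $|t|\geq8\times10^{-4}\,\mathrm{GeV}^{2}$ \cite{totemC}. For $\lambda\geq10^{-13}\,\mathrm{m}$, the ratio $\lambda^{-2}/|t|$ is below $0.005$, and the factor reduces to the constant
\begin{equation}
w=1-\xi.
\end{equation}

With this change, the standard description of Coulomb-nuclear interference \cite{WY} gives the elastic rate
\begin{equation}
\frac{dN}{dt}=\pi\mathcal{L}\left|-\frac{2w\alpha_{\rm em}F^{2}(t)}{|t|}\,e^{iw\alpha_{\rm em}\phi(t)}
+\frac{(\rho_{pp}+i)\,\sigma_{\rm tot}}{4\pi}\,e^{-B|t|/2}\right|^{2}. \label{rate}
\end{equation}
Here $\mathcal{L}$ is the integrated luminosity and $F$ is the proton form factor. The slope is $B\simeq21\,\mathrm{GeV}^{-2}$, and $\rho_{pp}\simeq0.1$ is the ratio of the real to the imaginary part of the nuclear amplitude. The phase function is $\phi\simeq-\ln(B|t|/2)-0.577$.

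Let us first take $w>0$. Apart from the small phase, (\ref{rate}) is identical to the standard rate, which has $w=1$, after the substitutions
\begin{equation}
\mathcal{L}\rightarrow w^{2}\mathcal{L},\qquad\sigma_{\rm tot}\rightarrow\sigma_{\rm tot}/w. \label{scaling}
\end{equation}
This identity does not depend on the exponential form chosen for the nuclear amplitude. A standard fit that leaves $\mathcal{L}$ free, and normalizes the data to the Coulomb amplitude, will therefore return $\sigma_{C}=\sigma_{\rm tot}/w$. TOTEM performed such a fit and found $\sigma_{C}=(110.3\pm3.5)\,\mathrm{mb}$ \cite{totemC}.

The true cross section was measured separately by the luminosity-independent method, which combines the optical theorem with the elastic and inelastic rates. The result is $\sigma_{\rm tot}=(110.6\pm3.4)\,\mathrm{mb}$ \cite{totemLI}. This method uses $|t|\gtrsim10^{-2}\,\mathrm{GeV}^{2}$. Whatever the value of $w$, the measured shape of the rate fixes the ratio of the long-range amplitude to the nuclear one. This ratio is about $8\pi\alpha_{\rm em}/(\sigma_{C}|t|)$, which is below $0.07$ in that region. The second measurement is thus insensitive to $w$.

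The two determinations are independent \cite{totemC}, and their ratio is
\begin{equation}
w=\frac{\sigma_{\rm tot}}{\sigma_{C}}=1.003\pm0.044. \label{w}
\end{equation}
At 95\% confidence level this gives $|\xi|<0.09$, or $|\alpha_{+}|<1.2\times10^{27}$.

Let us estimate the terms neglected in (\ref{scaling}). At the smallest $|t|$, the rate changes by about $0.7|\xi|$ in relative terms. The phase $\alpha_{\rm em}\phi$ is at most $0.031$, and the two amplitudes are almost in quadrature, so rescaling the phase changes the rate by less than $0.04|\xi|$. The gravitational and electromagnetic form factors both equal one at $t=0$. Their difference modifies $\xi$ by a relative amount of order $|t|\langle r_{p}^{2}\rangle/3$, where $\langle r_{p}^{2}\rangle$ is the mean square radius of the proton. This is about $1\%$ where the Coulomb term is important. The residual effect of $\xi$ on the rate used for $\sigma_{\rm tot}$ is below $0.03|\xi|$. Together, these terms affect the limit by about a tenth of its value.

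The spread among published analyses matters more. The ATLAS value $\sigma_{\rm tot}=(104.7\pm1.1)\,\mathrm{mb}$ \cite{atlas} would give $w=0.949\pm0.032$. A reanalysis of the TOTEM data \cite{cudell} favors a normalization that lowers $\sigma_{C}$ by roughly $5\%$, which moves $w$ in the opposite direction. To allow for these differences we adopt $|\xi|<0.2$, more than twice the interval that follows from (\ref{w}).

Finally, a negative $w$ could imitate the data at 13 TeV if $w\simeq-1$ and $\rho_{pp}$ had the opposite sign. This would require $1.8<\xi<2.2$. Since $\xi\propto s$, it would imply $0.16<w<0.32$ at 8 TeV, and the Coulomb cross section would be suppressed there by a factor of about ten or more. The standard Coulomb rise is observed at that energy \cite{totem8}, so this solution is excluded. We conclude that
\begin{equation}
|\alpha_{+}|<2.6\times10^{27}\qquad\text{for }\lambda\geq10^{-13}\,\mathrm{m}. \label{bound2}
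\end{equation}

\section{Post-Newtonian potentials}

Combining (\ref{bound1}) and (\ref{bound2}), we obtain
\begin{equation}
|\alpha_{N}+\alpha_{\gamma}|<\min\left\{2.6\times10^{27},\ \frac{4.1\times10^{12}\,\mathrm{m}^{2}}{\lambda^{2}}\right\},
\qquad10^{-13}\,\mathrm{m}\leq\lambda\leq10^{-4}\,\mathrm{m}. \label{main}
\end{equation}
The two branches cross at $\lambda=4\times10^{-8}\,\mathrm{m}$. When the Newtonian potential is unmodified, (\ref{main}) is a limit on the coefficient $\alpha$ in $\gamma(r)=1+\alpha e^{-r/\lambda}$.

For $\lambda\geq10^{-10}\,\mathrm{m}$, this condition on $\alpha_{N}$ is unnecessary. By (\ref{V}), experiments with slow neutrons limit $\alpha_{N}+\alpha_{\gamma}v^{2}/c^{2}$, with $v^{2}/c^{2}<10^{-9}$. Nesvizhevsky, Pignol and Protasov \cite{nesv} obtained $g^{2}\lambda^{2}\leq0.016\,\mathrm{fm}^{2}$ for a force of strength $g^{2}\hbar c/4\pi$ between nucleons. In gravitational units this is $2\times10^{5}\,\mathrm{m}^{2}$, and force measurements are more restrictive at longer range \cite{review}. Rounding up, we have
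\begin{equation}
|\alpha_{N}|\lesssim\frac{10^{6}\,\mathrm{m}^{2}}{\lambda^{2}}+10^{-9}|\alpha_{+}|.
\end{equation}
For $\lambda\geq10^{-10}\,\mathrm{m}$, this is at most $4\%$ of the right side of (\ref{main}). To that accuracy, (\ref{main}) bounds $\alpha_{\gamma}$ alone.

Table \ref{comparison} shows the comparison with earlier limits. The gain is at least $6\times10^{5}$ throughout the interval, since the earlier limits only weaken below $10^{-10}\,\mathrm{m}$. Where neutron interferometry was the best test, the gain is $6\times10^{6}$. It is still $4\times10^{4}$ with respect to the more favorable estimate (\ref{old2}). To match (\ref{bound1}), the capacitor experiment would need a field of about $6\,\mathrm{GV/m}$ at the same phase resolution.

\begin{table}[h]
\caption{Direct upper limits on the Yukawa correction to $\gamma$. The value $1.6\times10^{33}$ is the limit $\lambda\gg a_{0}$ of the fine-structure shift in Ref.~\cite{lemos}, namely $G\hbar^{2}m_{p}\alpha/(16hm_{e}c^{2}a_{0}^{3})<15\,\mathrm{kHz}$, where $a_{0}$ is the Bohr radius.}
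\label{comparison}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\lambda$ (m) & Earlier limit & This work & Gain\\
\hline
$10^{-10}$ & $2.1\times10^{33}$ \cite{lemos} & $2.6\times10^{27}$ & $8\times10^{5}$\\
$10^{-8}$ & $1.6\times10^{33}$ \cite{lemos} & $2.6\times10^{27}$ & $6\times10^{5}$\\
$10^{-7}$ & $1.6\times10^{33}$ \cite{lemos} & $4.1\times10^{26}$ & $4\times10^{6}$\\
$10^{-6}$ & $2.6\times10^{31}$ \cite{RD} & $4.1\times10^{24}$ & $6\times10^{6}$\\
$10^{-5}$ & $2.6\times10^{29}$ \cite{RD} & $4.1\times10^{22}$ & $6\times10^{6}$\\
$10^{-4}$ & $2.6\times10^{27}$ \cite{RD} & $4.1\times10^{20}$ & $6\times10^{6}$
\end{tabular}
\end{ruledtabular}
\end{table}

These direct limits should be distinguished from those that follow from a particular field content. The exchange of a massive spin-2 field and a scalar, with strengths $a_{2}$ and $a_{0}$, gives \cite{stelle}
\begin{equation}
\alpha_{N}=\frac{4}{3}a_{2}+\frac{1}{3}a_{0},\qquad\alpha_{\gamma}=\frac{2}{3}a_{2}-\frac{1}{3}a_{0}.
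\end{equation}
If both fields have positive norm, then $a_{0},a_{2}\geq0$ and $|\alpha_{\gamma}|\leq\alpha_{N}$. Tests of the inverse-square law are then far more restrictive over most of the interval. So are the limits on the emission of real spin-2 particles \cite{hidden,gue}.

Like the results of Refs.~\cite{lemos,RD}, Eq.~(\ref{main}) assumes neither positivity nor the emission of new particles. It applies, in particular, when the two contributions to $\alpha_{N}$ cancel. Since $\alpha_{+}=2a_{2}$, no choice of the scalar coupling can hide the effects studied here.

\section{Final remarks}

The gravitational phase of a neutron in an electric field and the gravitational refraction of light in matter measure the same constant. The second effect is much easier to constrain, because matter is a dense source and its ordinary refraction at MeV energies is both small and calculable. For ranges below $4\times10^{-8}\,\mathrm{m}$, the Coulomb normalization of proton scattering is more sensitive still. As far as we know, (\ref{main}) is the strongest direct limit on short-range deviations of $\gamma$ in its interval.

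Both results reinterpret published measurements and rely on their quoted uncertainties. The proton limit uses the outputs of published fits, with an enlarged margin, and is not a new fit to the data. Neither result applies to theories in which nonlinear effects screen the Yukawa field. We have also not addressed the thick-brane scattering length of Ref.~\cite{RD}, nor theories without conservation laws. In the latter, the gravity of pressure is independent of $\gamma$, and the capacitor remains a separate test.

The refraction limit can be improved. Only two of the eight materials measured in Ref.~\cite{gunther} are tabulated, and knowledge of the error correlations could reduce (\ref{sigma}) by a factor of two. The leading ordinary contribution with the same energy dependence as (\ref{AG}) is Delbr\"{u}ck scattering, $A\simeq0.032\,(Z\alpha_{\rm em})^{2}(E/m_{e}c^{2})^{2}r_{e}$ \cite{gunther}. In lead it corresponds to $\kappa\simeq10^{10}\,\mathrm{m}^{2}$, and it can be subtracted. A new measurement with materials of different densities could therefore gain two more orders of magnitude before this background matters. It would also settle the origin of the negative residuals in Table \ref{data}.

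\end{document}
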